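\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,bbm,enumerate,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbbm{R}}
\newcommand{\C}{\mathbbm{C}}
\newcommand{\N}{\mathbbm{N}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\ev}[2]{\langle #1\rangle_{#2}}
\newcommand{\cond}{\operatorname{cond}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal stability of tomography from a single expectation]{Optimal stability of quantum tomography from the evolution of a single expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
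Rall and Wolf proved that, for almost every quantum channel, $d^2-1$ consecutive values of one evolving expectation determine the state of a $d$-level system. We find the best Lipschitz constant that this reconstruction can have, up to a constant factor in the exponent. For every non-trivial normalized observable and every number $m\geq d^2-1$ of time steps, it is $\exp\Theta\big(d/\ln(em/d^2)+\sqrt d\big)$ when errors in the data are measured by their root mean square. The upper bound is attained by Lindblad semigroups. The lower bound holds for all channels and is a consequence of complete positivity. The same law governs the tomography of observables. It follows that the best channel needs $e^{\Theta(d)}$ samples for a time series of minimal length, and that the least possible product of evolution time and sample size is $e^{\Theta(\sqrt d)}$.
\end{abstract}

\maketitle
\tableofcontents

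\section{Introduction}\label{sec:intro}

Measured expectation values are never exact. Once a tomographic scheme is known to be injective, the next question is therefore how strongly its inverse amplifies errors.

We answer this question for tomography from the time series $\tr{\rho T^t(H_0)}$, $t=0,\ldots,m-1$, where a known observable $H_0$ of a $d$-level system evolves under a known quantum channel $T$. The main theorem of Rall and Wolf \cite[Thm.~4]{RW} states that for every $H_0$ not proportional to the identity, every $m\geq d^2-1$ and almost every $T$, the series determines the state $\rho$. The inverse is then Lipschitz continuous, and its Lipschitz constant controls the statistical error \cite[Thm.~6]{RW}. The theorem gives no bound on this constant, and finding the optimal channels is posed as an open problem in \cite[Sec.~8]{RW}.

Our main result, Thm.~\ref{thm:main}, is that the logarithm of the optimal Lipschitz constant lies between two absolute multiples of
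\begin{equation}\label{eq:Gamma}
\Gamma(d,m):=\frac{d}{\ln(em/d^2)}+\sqrt d .
\end{equation}
This holds for all $d\geq2$, all $m\geq d^2-1$ and every normalized $H_0$, whether one optimizes over all channels or only over Lindblad semigroups. Thus noise, which makes tomography from one expectation possible, can never make it polynomially stable. On the other hand, with well-chosen noise the exponent is at most of order $d$, although the number of unknowns is $d^2-1$.

Most of the work goes into the lower bound. In Sec.~\ref{sec:defect} we show that every channel has, in a robust sense, of order $d$ modes that decay without oscillating. In Sec.~\ref{sec:nogo} we show that a stable time series can accommodate only a few such modes on each time scale. Sec.~\ref{sec:result} contains the matching constructions, for states as well as for observables, and Sec.~\ref{sec:statistics} translates the result into numbers of samples.
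\vspace*{5pt}

\paragraph{\bf Related work: } Merkel, Riofr\'{\i}o, Flammia and Deutsch \cite{Merkel} showed that one unitarily evolving observable cannot identify all states if $d\geq3$. The obstruction is the $d$-fold eigenvalue $1$ of a unitary channel, and Thm.~\ref{thm:defect} below can be read as a version of it that survives arbitrary noise. Injectivity under noisy dynamics was established by Kech \cite{Kech}, by Rall and Wolf \cite{RW}, and by Peruzzo, Grigoletto and Ticozzi \cite{PGT}, who also propose a heuristic for selecting measurement times. The error bounds in \cite{RW,CXMD} are expressed through the singular values of a given observability matrix. We know of no earlier result on the order of growth of the optimum.

In control theory, exponential ill-conditioning is known for systems with clustered eigenvalues and a well-conditioned eigenbasis \cite{PZB,Olshevsky}; see also \cite{BT}. Neither property is assumed here. Linearity alone gives no exponential bound, since a map that cyclically permutes an orthogonal basis of traceless matrices is perfectly conditioned.

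Several of our tools are standard. Defect operators and M\"obius transforms of contractions come from the theory of Sz.-Nagy and Foias \cite{NF}, and weighted norms in which a channel contracts are discussed in \cite{TKRWV}. A dominant Kraus operator is used in \cite{CAE}, and our state-dependent choice of Kraus operators is a discrete analog of Di\'osi's orthogonal jumps \cite{Diosi}. The constructions use interpolation by Blaschke products \cite{Carleson} and the Sidon sets of Erd\H{o}s and Tur\'an \cite{ET}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq2$. As in \cite{RW}, $\cH_d$ and $\cH_d^{(0)}$ are the hermitian and the traceless hermitian $d\times d$ matrices, $\cC_d$ is the set of channels in the Heisenberg picture (unital completely positive maps), and $\cL_d\subset\cC_d$ consists of the maps $e^L$ with a Lindblad generator $L$.

Matrices, and tuples of matrices, form Hilbert spaces under the Hilbert--Schmidt inner product. We write $\|\cdot\|$ for the Euclidean norm of vectors and the operator norm of linear maps, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\ev{X}{\psi}:=\psi^*X\psi$. For $W>0$ we put $\cond(W):=\|W\|\|W^{-1}\|$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

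\begin{definition}[Stability constant]
For $T\in\cC_d$, $m\in\N$, an operator $0\leq H_0\leq\1$ and a density matrix $\rho_0$, let
\begin{align*}
\alpha&:\cH_d^{(0)}\to\R^m, & \alpha(Y)&:=\big(\tr{Y\,T^t(H_0)}\big)_{t=0}^{m-1},\\
\beta&:\cH_d\to\R^m, & \beta(H)&:=\big(\tr{\rho_0\,T^t(H)}\big)_{t=0}^{m-1}.
\end{align*}
The \emph{stability constant} of $\alpha$ is $\kappa(\alpha):=\sqrt m\,\|\alpha^{-1}\|$, where $\|\alpha^{-1}\|\in(0,\infty]$ is the reciprocal of $\min_{\|Y\|_2=1}\|\alpha(Y)\|$. We define $\kappa(\beta)$ in the same way.
\end{definition}

Here $Y$ plays the role of a difference of two states. So $\kappa$ is the least Lipschitz constant of the reconstruction when the data carry the root-mean-square norm. We call $H_0$ \emph{normalized} if its extreme eigenvalues are $0$ and $1$. Every observable that is not proportional to $\1$ can be normalized by a shift, which does not change $\alpha$, and a rescaling. Since $\|\alpha\|_2^2\leq md/4$ and $\|\beta\|_2^2\leq m$, both constants satisfy
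\begin{equation}\label{eq:trivial}
\kappa\geq\sqrt{2d}.
\end{equation}

For a contraction $S$ on a finite-dimensional Hilbert space and $x\in[0,1)$ we have
\begin{equation}\label{eq:resolvent}
\|(1-xS)^{-1}\|\leq\frac1{1-x},\qquad \|(1-S)(1-xS)^{-1}\|\leq2 .
\end{equation}
The M\"obius transform $M_x(S):=(S-x)(1-xS)^{-1}$ satisfies, for every operator $W$,
\begin{equation}\label{eq:moebius}
W-M_x(S)^*WM_x(S)=(1-x^2)(1-xS^*)^{-1}(W-S^*WS)(1-xS)^{-1}.
\end{equation}
Taking $W=1$ shows that $M_x(S)$ is a contraction. We define the \emph{defect} of $S$ at $x$ by
\[
\Delta_S(x):=\tr{1-M_x(S)^*M_x(S)}=\Delta_{S^*}(x).
\]

Next we attach a contraction to a channel $T\in\cC_d$ and a damping parameter $\epsilon\in(0,\frac12]$. Let
\[
\Phi:=(1-\epsilon)T,\qquad \sigma:=\sum_{t\geq0}\Phi^{*t}(\1),\qquad S(Z):=\Phi\big(Z\sigma^{-1/2}\big)\sigma^{1/2},\quad Z\in\C^{d\times d}.
\]
Then $\Phi^*(\sigma)=\sigma-\1$, $\sigma\geq\1$ and $\tr{\sigma}=d/\epsilon$. Fix a representation $\Phi(X)=\sum_{a=1}^nA_a^*XA_a$. A \emph{Kraus family} is any family obtained from it by mixing with an $n\times n$ unitary. A \emph{Kraus operator} is any $\sum_av_aA_a$ with a unit vector $v\in\C^n$, that is, the first member of some Kraus family.

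Given a Kraus family, put $B_a:=\sigma^{-1/2}A_a\sigma^{1/2}$ for $a\leq n$, and append the auxiliary pairs $(A_{n+1},B_{n+1}):=(\sqrt\epsilon\,\1,0)$ and $(A_{n+2},B_{n+2}):=(0,\sigma^{-1/2})$. With sums over all $n+2$ indices,
\begin{equation}\label{eq:AB}
S(Z)=\sum_aA_a^*ZB_a,\qquad \sum_aA_a^*A_a=\1=\sum_aB_aB_a^* .
\end{equation}
The Cauchy--Schwarz inequality, applied to $\langle Y,S(Z)\rangle=\sum_{a\leq n}\langle A_aY,ZB_a\rangle$, gives $\|S\|^2\leq1-\epsilon$. For this contraction we abbreviate $\Delta:=\Delta_S$ and $R_x:=(1-xS)^{-1}$. Note that $\Delta(0)\geq\epsilon d^2$.

\begin{lemma}\label{lem:dominant}
There is a Kraus family with $\tr{\1-A_1A_1^*}\leq\Delta(0)/d$. Moreover, $\cond(\sigma)\leq\Delta(0)/\epsilon$.
\end{lemma}
\begin{proof}
Choose $A_1,\ldots,A_n$ mutually orthogonal, with $\|A_1\|_2$ largest. Then
\[
d^2-\Delta(0)=\|S\|_2^2=\sum_{a\leq n}\|A_a\|_2^2\,\|B_a\|_2^2\leq d\,\|A_1\|_2^2,
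\]
which is the first claim. It implies $A_1A_1^*\geq(1-\Delta(0)/d)\1$, and hence $\sigma\geq\sum_{t\geq0}A_1^tA_1^{*t}\geq(d/\Delta(0))\1$. The second claim follows since $\|\sigma\|\leq d/\epsilon$.
\end{proof}

\section{Defect estimates}\label{sec:defect}

Roughly speaking, $\Delta(1-s)$ counts the modes that decay at a rate of order $s$ and do not oscillate faster than they decay. For a unitary channel, at least $d$ such modes sit at $s=\epsilon$. Noise can spread them over different time scales, but the next theorem shows that it cannot remove them.

\begin{theorem}\label{thm:defect}
For every $T\in\cC_d$ and every $\epsilon\in(0,\frac12]$,
\[
\sup_{0\leq x<1}\Delta(x)\ \geq\ \frac{c\,d}{\ln\big(e\,\Delta(0)/(\epsilon d^2)\big)} .
\]
\end{theorem}

The proof imitates the search for an energy eigenstate by successive filtering. A vector that survives $N$ applications of one Kraus operator can be filtered to an approximate eigenvector with error of order $1/N$. If that vector carries little defect, it survives much longer under a suitably adjusted Kraus operator, and we can repeat. Because of the damping, this cannot go on forever.

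To say how much defect a vector carries, we define
\[
\partial Z:=\big(ZB_a-A_aS(Z)\big)_{a=1}^{n+2},\qquad \partial_*Z:=\big(A_aZ-S^*(Z)B_a\big)_{a=1}^{n+2}.
\]
By Eq.~(\ref{eq:AB}), $\partial^*\partial=1-S^*S$ and $\partial_*^*\partial_*=1-SS^*$. For $\phi\in\C^d$, let $\pi$ be left multiplication by $\phi^*$. It maps matrices to row vectors and acts entrywise on tuples, and its adjoint is $\pi^*y=\phi y$. The formula
\begin{equation}\label{eq:E}
\ev{E_x}{\phi}:=\|\pi\partial R_x\|_2^2+\|\pi\partial_*R_x^*\|_2^2+\|\partial_*R_x^*\pi^*\|_2^2
\end{equation}
defines a positive semidefinite $d\times d$ matrix $E_x$, which does not depend on the Kraus family. Summing over an orthonormal basis of vectors $\phi$ and using Eq.~(\ref{eq:moebius}) gives
\begin{equation}\label{eq:trE}
\tr{E_x}=\frac{3\Delta(x)}{1-x^2}.
\end{equation}

\begin{lemma}\label{lem:survival}
Let $0<s\leq s_0\leq\frac16$. Suppose that a unit vector $\phi$ and a Kraus operator $A$ satisfy
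\begin{gather*}
\|A^*\phi-\phi\|\leq\frac{s}{1000},\qquad \tr{\Phi(\phi\phi^*)}\leq1+s_0,\\
\eta:=s_0\ev{E_{1-s_0}}{\phi}+\int_{1-s_0}^{1-s}\ev{E_x}{\phi}\,dx\leq1 .
\end{gather*}
Then there is a Kraus operator $\hat A$ with $\|\hat A^{*t}\phi\|^2\geq\frac45-C\eta st$ for all $t\in\N_0$.
\end{lemma}
\begin{proof}
Put $x_0:=1-s_0$, $x_1:=1-s$ and $E(x):=\ev{E_x}{\phi}$, and let $x$ range over $[x_0,x_1]$. Take a Kraus family with $A_1=A$ and write $B:=B_1$. On row vectors we use the seminorm
\[
[y]:=\Big(\sum_{a\geq2}\|yB_a\|^2\Big)^{1/2}=\big(\|y\|^2-\|yB\|^2\big)^{1/2}.
\]
Eq.~(\ref{eq:moebius}), applied to right multiplication by $B$, reads
\begin{equation}\label{eq:row}
(1-x^2)\big[y(1-xB)^{-1}\big]^2=\|y\|^2-\|yM_x(B)\|^2 .
\end{equation}
On tuples $\zeta=(\zeta_a)_{a=2}^n$ of row vectors define $J(\zeta):=\sum_{a=2}^nA_a^*\phi\,\zeta_a$. By the hypotheses,
\begin{equation}\label{eq:J}
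\|J\|^2\leq\sum_{a=2}^n\|A_a^*\phi\|^2\leq1+s_0-(1-s)^2\leq3s_0\leq\tfrac12 .
\end{equation}
The first two steps bound $R_xJ$. In the next two we choose $\hat A$ and show that a matrix similar to it has small defect. The last step transfers this to $\hat A$.
\vspace*{5pt}

\emph{Step 1.} Let $b(x)$ be one minus the square of the least singular value of $M_x(B)$. We claim that
\begin{equation}\label{eq:b}
b(x)\lesssim(1-x)E(x)+\sqrt{s/(1-x)} .
\end{equation}
For a word $\mathbf a$ of length $t$ let $A_{\mathbf a}:=A_{a_1}\cdots A_{a_t}$, and define $B_{\mathbf a}$ likewise. Put $u_{\mathbf a}:=A_{\mathbf a}\phi$, except that $u_{1\cdots1}:=A^t\phi-\phi$. Then
\[
\pi S^t(Z)-\pi(Z)B^t=\sum_{\mathbf a}u_{\mathbf a}^*ZB_{\mathbf a},\qquad \sum_{\mathbf a}\|u_{\mathbf a}\|^2=2-2\Re\phi^*A^t\phi\leq2st .
\]
Since $\sum_{\mathbf a}B_{\mathbf a}B_{\mathbf a}^*=\1$, the first expression has norm at most $\sqrt{2st}\,\|Z\|_2$. Insert this into $M_x(S)=-x+(1-x^2)\sum_{t\geq1}x^{t-1}S^t$, use Jensen's inequality and take adjoints. For every unit row vector $y$ we get
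\[
\big\|M_x(S)^*\pi^*y-\pi^*\big(yM_x(B)^*\big)\big\|_2\leq3\sqrt{s/(1-x)} .
\]
On the other hand, Eqs.~(\ref{eq:moebius}) and (\ref{eq:E}) give
\[
1-\|M_x(S)^*\pi^*y\|_2^2=(1-x^2)\|\partial_*R_x^*\pi^*y\|_2^2\leq2(1-x)E(x).
\]
As $\pi^*$ is an isometry, Eq.~(\ref{eq:b}) follows.
\vspace*{5pt}

\emph{Step 2.} We claim that
\begin{equation}\label{eq:RJ}
\int_{x_0}^{x_1}\|R_xJ\|^2\,dx\lesssim1 .
\end{equation}
Let $\|Z\|_2=1$ and put $Y:=R_x^*Z$, $z:=\pi S^*(Y)$ and $g:=\pi\partial_*Y$. Then
\[
g_a=\phi^*A_aY-zB_a,\qquad \|g\|^2\leq E(x),\qquad \sum_ag_aB_a^*=0 .
\]
Since $J^*(Y)=(\phi^*A_aY)_{a=2}^n$, we have $\|J^*(Y)\|\leq\|g\|+[z]$. The equation for $g_1$ can be written as
\[
z(1-xB)=w+xg_1,\qquad w:=\phi^*\big(S^*(Y)-Y\big)+\phi^*(\1-xA)Y .
\]
Here $\|w\|\leq4$, by Eq.~(\ref{eq:resolvent}) and $s\leq1-x$. Hence Eq.~(\ref{eq:row}) gives
\[
[z]\leq4\sqrt{b(x)/(1-x)}+[z'],\qquad z':=g_1(1-xB)^{-1}.
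\]
From $\sum_ag_aB_a^*=0$ we get $|\langle g_1,z'B\rangle|=|\sum_{a\geq2}\langle g_a,z'B_a\rangle|\leq\|g\|\,[z']$. Taking the squared norm of $z'=g_1+xz'B$ then yields $[z']^2\leq\|g\|^2+2\|g\|\,[z']$, so that $[z']\leq3\|g\|$. Altogether, with Eq.~(\ref{eq:b}),
\[
\|R_xJ\|^2=\|J^*R_x^*\|^2\lesssim E(x)+\sqrt s\,(1-x)^{-3/2}.
\]
Integration gives Eq.~(\ref{eq:RJ}), because $\eta\leq1$.
\vspace*{5pt}

\emph{Step 3.} By diagonalizing a Gram matrix we find a second Kraus family $(\hat A_a)$ for which the vectors $\hat A_a^*\phi$, $a\leq n$, are orthogonal and the first is longest. Put $\hat A:=\hat A_1$ and $\hat B:=\hat B_1$. Write $A=\sum_{a\leq n}v_a\hat A_a$, choosing the phase of $\hat A$ so that $v_1\geq0$.

Since $\|\hat A^*\phi\|\geq\|A^*\phi\|$, Eq.~(\ref{eq:J}) implies $\|\hat A_a^*\phi\|^2\leq\frac12$ for $2\leq a\leq n$. Therefore $\|A^*\phi\|^2\leq1-\frac12(1-v_1^2)$, and so
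\begin{equation}\label{eq:v}
1-v_1\leq1-v_1^2\leq s/250 .
\end{equation}
In the new family, the $a$-th entry of $\pi\partial(\phi y)$ is $(1-\|\hat A_a^*\phi\|^2)\,y\hat B_a$ for every $a\neq n+1$. As $\hat B_{n+1}=0$, every row vector $y$ satisfies
\begin{equation}\label{eq:own}
\|y\|^2-\|y\hat B\|^2\leq4\,\|\pi\partial(\phi y)\|^2 .
\end{equation}

\emph{Step 4.} For a row vector $u$ let $y:=u(1-x_1\hat B)^{-1}$ and $F(u):=(1-x_1S)(\phi y)$. Let $\|u\|=1$. By Eq.~(\ref{eq:resolvent}), $\|y\|\leq1/s$ and $\|y-y\hat B\|\leq2$, hence $\sum_{a\geq2}\|y\hat B_a\|^2\leq4/s$. Since $B=\sum_{a\leq n}v_a\hat B_a$, Eq.~(\ref{eq:v}) gives $\|y-yB\|\leq3$, and therefore $[y]^2\leq6/s$. In the decomposition
\[
F(u)=\big(\phi y-x_1A^*\phi\,yB\big)-x_1J\big((yB_a)_{a=2}^n\big)
\]
the first bracket has norm at most $5$. Thus Eqs.~(\ref{eq:resolvent}), (\ref{eq:J}) and (\ref{eq:RJ}) imply
\[
\|F\|^2\lesssim\frac{s_0}{s},\qquad \int_{x_0}^{x_1}\|R_xF\|^2dx\lesssim\int_{x_0}^{x_1}\Big(\frac1{(1-x)^2}+\frac{\|R_xJ\|^2}{s}\Big)dx\lesssim\frac1s .
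\]
Now we use $\frac{d}{dx}(xR_x)=R_x^2$ and the Cauchy--Schwarz inequality:
\[
x_1\|\pi\partial R_{x_1}F\|_2\leq\|\pi\partial R_{x_0}\|_2\|F\|+\int_{x_0}^{x_1}\|\pi\partial R_x\|_2\,\|R_xF\|\,dx\lesssim\sqrt{\eta/s}.
\]
Note that $R_{x_1}F(u)=\phi y$. Summing Eq.~(\ref{eq:own}) over an orthonormal basis of rows $u$, and using Eq.~(\ref{eq:row}) for $\hat B$, we arrive at
\[
\Delta_{\hat B}(x_1)\leq8s\,\|\pi\partial R_{x_1}F\|_2^2\leq C\eta .
\]

\emph{Step 5.} It follows that $|\det M_{x_1}(\hat B)|^2\geq1-C\eta$. Since $\hat A$ and $\hat B$ are similar, the contraction $M:=M_{x_1}(\hat A^*)$ obeys the same bound, and so $\1-M^*M\leq C\eta\1$. Put $\psi_t:=s(1-x_1\hat A^*)^{-1}\hat A^{*t}\phi$. By Eqs.~(\ref{eq:resolvent}) and (\ref{eq:moebius}),
\[
\|\psi_t\|\leq\|\hat A^{*t}\phi\|,\qquad \|\psi_t\|^2-\|\psi_{t+1}\|^2\leq C\eta s .
\]
It remains to check that $\|\psi_0\|^2\geq\frac45$. Expand $A^t$ in words of the family $(\hat A_a)$. The Cauchy--Schwarz inequality and Eq.~(\ref{eq:v}) give $\|A^t-\hat A^t\|^2\leq2-2v_1^t\leq st/125$. Hence
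\[
\|\hat A^{*t}\phi-\phi\|\leq st/1000+\sqrt{st/125}.
\]
The vector $\psi_0$ is the average of $\hat A^{*t}\phi$ with weights $sx_1^t$, under which $st$ has mean at most $1$. By Jensen's inequality $\|\psi_0-\phi\|\leq\frac1{10}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:defect}]
Let $\theta\in(0,1)$ be a small absolute constant, to be fixed below, and put $s_0:=4\Delta(0)/(\theta d^2)\geq\epsilon$. If $s_0>\frac16$, then $\Delta(0)\gtrsim d^2$ and we are done. Otherwise take the Kraus family of Lem.~\ref{lem:dominant} and define
\[
P:=\frac1{s_0}\Big(\1-A_1A_1^*+\sum_{a=2}^nA_aA_a^*\Big)+s_0E_{1-s_0}+\int_{1-s_0}^{1-\epsilon}E_x\,dx\ \geq0 .
\]
By Lem.~\ref{lem:dominant} and Eq.~(\ref{eq:trE}),
\[
\tr{P}\leq\frac{\theta d}{2}+3\ln\Big(\frac{es_0}{\epsilon}\Big)\sup_x\Delta(x).
\]
It therefore suffices to derive a contradiction from $\tr{P}\leq\theta d$.
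\vspace*{5pt}

\emph{Step 1.} We construct a potential that keeps $P$ small along the iteration. Let $\theta'$ be the largest number for which $\Xi:=\sum_{t\geq0}\Phi^{*t}(P)-\theta'\sigma$ is positive semidefinite. Then $\Xi$ has a non-trivial kernel, and taking the trace shows $\theta'\leq\theta$. For every Kraus operator $A$,
\[
\Xi=P-\theta'\1+\Phi^*(\Xi)\geq P-\theta\1+A\Xi A^* .
\]
For a unit vector $\psi$ and $\psi_t:=A^{*t}\psi$, this telescopes to
\begin{equation}\label{eq:potential}
\ev{\Xi}{\psi_t}+\sum_{j<t}\ev{P}{\psi_j}\leq\ev{\Xi}{\psi}+\theta t .
\end{equation}
Call $N\in\N$ \emph{attained} if some unit vector $\psi$ and some Kraus operator $A$ satisfy
\[
\ev{\Xi}{\psi}\leq\theta N\qquad\text{and}\qquad\|A^{*N}\psi\|\geq\tfrac12 .
\]
Since $\|A\|^2\leq1-\epsilon$, the attained numbers are bounded.
\vspace*{5pt}

\emph{Step 2.} Let $N\geq2$ be attained by $\psi$ and $A$. With $f_t:=\min\{t,N-t\}$, put $\phi_\vartheta:=\sum_{t=0}^Nf_te^{it\vartheta}\psi_t$. Then
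\[
(\1-e^{i\vartheta}A^*)\phi_\vartheta=\sum_{t=1}^N(f_t-f_{t-1})e^{it\vartheta}\psi_t .
\]
By Parseval's identity and Eq.~(\ref{eq:potential}), the mean over $\vartheta\in[0,2\pi]$ of
\[
N^2\big\|(\1-e^{i\vartheta}A^*)\phi_\vartheta\big\|^2+\frac{\ev{P}{\phi_\vartheta}}{\theta}+\frac{\ev{\Xi}{\phi_\vartheta}}{\theta N}
\]
is at most $5N^3$. The mean of $\|\phi_\vartheta\|^2$ is at least $\frac14\sum_tf_t^2\gtrsim N^3$. We normalize a suitable $\phi_\vartheta$ and absorb the phase into the Kraus operator. This gives a unit vector $\phi$ and a Kraus operator $A'$ with
\begin{equation}\label{eq:filtered}
\|A'^*\phi-\phi\|\leq\frac{k}{1000N},\qquad\ev{P}{\phi}\leq k\theta,\qquad\ev{\Xi}{\phi}\leq k\theta N,
\end{equation}
where $k\geq2$ is an absolute integer that does not depend on $\theta$.
\vspace*{5pt}

\emph{Step 3.} Assume $\theta\leq1/(4k)$. Then $N_0:=\lceil k/s_0\rceil$ is attained. Indeed, for a unit vector $\psi\in\ker\Xi$ and $A=A_1$, Eq.~(\ref{eq:potential}) gives
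\[
1-\|\psi_{N_0}\|^2=\sum_{t<N_0}\ev{\1-A_1A_1^*}{\psi_t}\leq s_0\theta N_0\leq2k\theta\leq\tfrac12 .
\]

Now let $N\geq N_0$ be attained, take $\phi$ and $A'$ from Eq.~(\ref{eq:filtered}), and put $s:=k/N\leq s_0$. We have $s\geq\epsilon$, because $s/1000\geq1-\|A'\|\geq\epsilon/2$. The definition of $P$ then shows that Lem.~\ref{lem:survival} applies:
\[
\eta\leq\ev{P}{\phi}\leq k\theta\leq1,\qquad\tr{\Phi(\phi\phi^*)}\leq1+s_0\ev{P}{\phi}\leq1+s_0 .
\]
It yields $\|\hat A^{*kN}\phi\|^2\geq\frac45-Ck^3\theta$, which is at least $\frac14$ once $\theta$ is fixed small enough. Since $\ev{\Xi}{\phi}\leq\theta kN$, the number $kN$ is attained. So the attained numbers are unbounded, a contradiction.
\end{proof}

\section{No-go results}\label{sec:nogo}

We now bound the defect from above in terms of the stability constant. The link is the observability Gramian, which defines a norm in which the evolution is isometric on a subspace of codimension at most two.

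\begin{lemma}\label{lem:gramian}
Let $S$ be a contraction and $W>0$ an operator on a space of finite dimension greater than $k$. If $W-S^*WS$ has rank at most $k$, then
\[
\Delta_S(x)\leq k\big(1+\ln\cond(W)\big)\qquad\text{for all }x\in[0,1).
\]
\end{lemma}
\begin{proof}
By Eq.~(\ref{eq:moebius}), $M:=M_x(S)$ preserves the inner product $\langle\cdot,W\cdot\rangle$ on a subspace $\cN$ of codimension $k$. Let $\varsigma_i$ be the singular values of $M|_{\cN}$, and let $W_{\cN}$, $W_{M\cN}$ denote the compressions of $W$. Comparing volumes and applying Cauchy's interlacing theorem gives
\[
\prod_i\varsigma_i^2=\frac{\det W_{\cN}}{\det W_{M\cN}}\geq\cond(W)^{-k}.
\]
The claim follows from $\Delta_S(x)\leq k+\sum_i(1-\varsigma_i^2)\leq k-\sum_i\ln\varsigma_i^2$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $m\geq d^2-1$. For every $T\in\cC_d$, every $0\leq H_0\leq\1$ and every density matrix $\rho_0$, both $\kappa(\alpha)$ and $\kappa(\beta)$ are at least $e^{c\,\Gamma(d,m)}$.
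\end{theorem}
\begin{proof}
Let $\kappa$ be either constant and $\ell:=\ln\kappa$. By Eq.~(\ref{eq:trivial}), factors polynomial in $d$ can be absorbed into $e^{C\ell}$. As $\Gamma(d,m)\lesssim d$, we may assume $\ell\leq d/2$. We use the construction of Sec.~\ref{sec:prelim} with $\epsilon:=\ell/m\leq\frac12$.

Define operators $\Psi$ and $V\geq0$ on $\C^{d\times d}$ by
\begin{align*}
\Psi&:=\Phi^*, & \langle Y,VY\rangle&:=|\tr{YH_0}|^2+|\tr{Y}|^2 &&\text{in the case of }\alpha,\\
\Psi&:=\Phi, & \langle Y,VY\rangle&:=|\tr{\rho_0Y}|^2 &&\text{in the case of }\beta .
\end{align*}
The Gramian $W:=\sum_{t\geq0}\Psi^{*t}V\Psi^t$ satisfies $W-\Psi^*W\Psi=V$, and $V$ has rank at most two. We claim that
\begin{equation}\label{eq:W}
me^{-C\ell}\leq W\leq me^{C\ell}.
\end{equation}
The upper bound holds because the $t$-th term of $W$ is at most $2d(1-\epsilon)^{2t}$. For the lower bound, note that $(1-\epsilon)^{2m}\geq e^{-4\ell}$ and that the complex extensions of $\alpha$ and $\beta$ have the same singular values as the real maps. This settles the case of $\beta$. In the case of $\alpha$, splitting off the trace of $Y$ gives
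\[
m\|Y\|_2^2\leq3\kappa^2\sum_{t<m}\Big(\big|\tr{Y\,T^t(H_0)}\big|^2+|\tr{Y}|^2\Big),
\]
and Eq.~(\ref{eq:W}) follows as well.

Since $S$ is similar to $\Phi$, we have
\[
|\det S|^2=\det\big(1-W^{-1/2}VW^{-1/2}\big)\geq1-\tr{W^{-1}V}\geq1-e^{C\ell}/m .
\]
Every squared singular value of the contraction $S$ obeys the same lower bound. Together with Lem.~\ref{lem:dominant}, this gives
\begin{equation}\label{eq:cond}
\cond(\sigma)\leq\Delta(0)/\epsilon\leq e^{C\ell}.
\end{equation}

Let $G$ be right multiplication by $\sigma^{1/2}$, so that $S=G\Phi G^{-1}$. We apply Lem.~\ref{lem:gramian} with $k=2$, to the pair $(S^*,GWG)$ in the case of $\alpha$ and to $(S,G^{-1}WG^{-1})$ in the case of $\beta$. By Eqs.~(\ref{eq:W}) and (\ref{eq:cond}) it yields $\sup_x\Delta(x)\lesssim\ell$. In particular $\Delta(0)/(\epsilon d^2)\lesssim m/d^2$. Inserting this bound, or alternatively Eq.~(\ref{eq:cond}), into Thm.~\ref{thm:defect} gives
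\[
\ell\,\ln(em/d^2)\gtrsim d\qquad\text{and}\qquad\ell^2\gtrsim d .
\]
Hence $\ell\gtrsim\Gamma(d,m)$.
\end{proof}

\emph{Remark:} The theorem also covers series that start at a later time $t_0$. One simply replaces $H_0$ by $T^{t_0}(H_0)$, or $\rho_0$ by $T^{*t_0}(\rho_0)$.

\section{Optimal quantum tomography}\label{sec:result}

The lower bound can be met by a simple kind of noise, in which every excited level decays directly to the ground level. The coherences are then told apart mainly by their frequencies, and the populations by their decay rates. Decay must be slow enough for the coherences to be read out, and fast enough to be visible within $m$ steps. This leaves about $\ln(em/d^2)$ time scales for $d$ rates, which explains the first term of Eq.~(\ref{eq:Gamma}).

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for all $d\geq2$, with $\Gamma=\Gamma(d,m)$ from Eq.~(\ref{eq:Gamma}).
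\begin{enumerate}
\item Let $m\geq d^2-1$ and let $H_0\in\cH_d$ be any normalized observable.
\begin{enumerate}
\item[(1.a)] There is a $T\in\cL_d$ with $\kappa(\alpha)\leq e^{C\Gamma}$.
\item[(1.b)] Every $T\in\cC_d$ has $\kappa(\alpha)\geq e^{c\Gamma}$.
\end{enumerate}
\item Let $m\geq d^2$ and let $\rho_0\in\cH_d$ be any density matrix.
\begin{enumerate}
\item[(2.a)] There is a $T\in\cL_d$ with $\kappa(\beta)\leq e^{C\Gamma}$.
\item[(2.b)] Every $T\in\cC_d$ has $\kappa(\beta)\geq e^{c\Gamma}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\emph{Remarks:} 1. The optimal constant is $e^{\Theta(d)}$ at the minimal length, $e^{\Theta(d/\ln d)}$ for $m\asymp d^a$ with fixed $a>2$, and $e^{\Theta(\sqrt d)}$ for all $m\geq d^2e^{\sqrt d}$. 2. Non-injectivity is a polynomial condition on $T$. So the examples in (1.a) and (2.a) also recover injectivity outside a null set of channels, as in \cite[Thm.~4]{RW}. 3. By continuity, and after enlarging $C$, the upper bounds hold on a subset of $\cC_d$ of non-zero measure.
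\vspace*{5pt}

The frequencies and rates are supplied by the following lemma, which we prove after the theorem.

\begin{lemma}\label{lem:exponents}
Let $m\geq d^2-1$. There are $\mu_0=0$ and $\mu_1,\ldots,\mu_{d-1}\in\C$, with $\Re\mu_j\leq0$ and $|\mu_j|\leq e^{C\Gamma}/m$, such that every sequence $g_t=\sum_{j,k=0}^{d-1}a_{jk}\,e^{t(\mu_j+\bar\mu_k)}$ satisfies
\begin{equation}\label{eq:exponents}
\max_{j,k}|a_{jk}|\leq e^{C\Gamma}\Big(\frac1m\sum_{t=0}^{m-1}|g_t|^2\Big)^{1/2},
\end{equation}
provided that $m\geq d^2$ or $a_{00}=0$.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Parts \emph{(1.b)} and \emph{(2.b)} are contained in Thm.~\ref{thm:lower}. For the upper bounds, take an orthonormal basis $|0\rangle,\ldots,|d-1\rangle$, put $\mu:=\sum_j\mu_j|j\rangle\langle j|$ with the numbers of Lem.~\ref{lem:exponents}, and define
\[
L(X):=\mu X+X\mu^*-\langle0|X|0\rangle\,(\mu+\mu^*).
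\]
This is the Lindblad generator with Hamiltonian $\Im\mu$ and jump operators $\sqrt{-2\Re\mu_j}\,|0\rangle\langle j|$. It annihilates $\1$. For $(j,k)\neq(0,0)$, the matrix $|j\rangle\langle k|$ is an eigenvector with eigenvalue $\nu_{jk}:=\mu_j+\bar\mu_k$.
\vspace*{5pt}

\emph{(1.a)} Write $H_0=\langle0|H_0|0\rangle\1+\sum_{(j,k)\neq(0,0)}h_{jk}|j\rangle\langle k|$. We first show that $|h_{jk}|\gtrsim d^{-5}$ for all $(j,k)\neq(0,0)$ in a suitable basis.

Choose the basis Haar-randomly and let $j\neq k$. Conditioned on $|j\rangle$, the number $\Re h_{jk}$ is distributed as $\varsigma$ times a coordinate of a uniform unit vector in $\R^{2d-2}$, where $\varsigma$ is the standard deviation of $H_0$ in the state $|j\rangle$. If $f_0,f_1$ are unit eigenvectors of $H_0$ for the eigenvalues $0$ and $1$, then $\varsigma\geq\frac12\min_i|\langle f_i|j\rangle|$. A coordinate of a uniform unit vector in $\R^q$, $q\geq2$, lies in $[-u,u]$ with probability $\lesssim\sqrt q\,u$. Therefore $|\Re h_{jk}|\leq u^2/2$ has probability $\lesssim\sqrt d\,u$. The same holds for $h_{jj}/2=\Re\langle+|H_0|-\rangle$, where $|\pm\rangle:=(|j\rangle\pm|0\rangle)/\sqrt2$. A union bound with $u=cd^{-5/2}$ gives the desired basis.

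For $T=e^L$ and $Y\in\cH_d^{(0)}$, the series $\alpha(Y)$ has the form in Lem.~\ref{lem:exponents}, with $a_{00}=0$ and $a_{jk}=h_{jk}\langle k|Y|j\rangle$ otherwise. As $Y$ is traceless,
\[
\|Y\|_2\leq2d\max_{(j,k)\neq(0,0)}|\langle k|Y|j\rangle|\lesssim d^6\max_{j,k}|a_{jk}| .
\]
The claim follows from Eq.~(\ref{eq:exponents}) and $\ln d\lesssim\Gamma$.
\vspace*{5pt}

\emph{(2.a)} Here a choice of basis is not enough, since $\rho_0$ may be maximally mixed. We add a weak reset instead. Let $f:=d^{-1/2}\sum_j|j\rangle$ and $\omega:=(1-\tau)|0\rangle\langle0|+\tau ff^*$ with $\tau\in[0,1]$. Let $\gamma:=e^{-C_0\Gamma}/m$ with a large absolute constant $C_0$. We take $T=e^{L'}$ with the Lindblad generator
\[
L'(X):=L(X)+\gamma\big(\tr{\omega X}\1-X\big).
\]
An eigenbasis of $L'$ consists of $X_{00}:=\1$, with eigenvalue $0$, and
\[
X_{jk}:=|j\rangle\langle k|+\frac{\gamma\tau}{d(\nu_{jk}-\gamma)}\,\1,\qquad(j,k)\neq(0,0),
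\]
with eigenvalues $\nu_{jk}-\gamma$. For $H=\sum_{j,k}h_{jk}X_{jk}$ put $a_{jk}:=h_{jk}\tr{\rho_0X_{jk}}$. Each entry of $\beta(H)$ differs from the corresponding $g_t$ by at most $d^2\gamma m\max|a_{jk}|$. If $C_0$ is large enough, this error can be absorbed into the left side of Eq.~(\ref{eq:exponents}), and we obtain $\max|a_{jk}|\leq e^{C\Gamma}\|\beta(H)\|/\sqrt m$.

Finally, $\gamma\leq|\nu_{jk}-\gamma|\leq e^{C\Gamma}/m$. So for $(j,k)\neq(0,0)$, the number $\tr{\rho_0X_{jk}}$ is an affine function of $\tau$ whose slope has modulus at least $e^{-C\Gamma}$. For some $\tau\in[0,1]$, all these $d^2-1$ functions have modulus at least $e^{-C\Gamma}/(2d^2)$. With this $\tau$ we get $\|H\|_2\leq2d^2\max|h_{jk}|\leq e^{C\Gamma}\max|a_{jk}|$, as required.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:exponents}]
Let $r:=m/d^2$, and let $r_0\geq e^2$ be an absolute constant that will be fixed in the second case. In the first two cases we will have $|\mu_j|\lesssim1$ and $m\leq e^{C\Gamma}$. There it suffices to bound $\max|a_{jk}|$ by $e^{C\Gamma}\max_{t<m}|g_t|$.
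\vspace*{5pt}

\emph{Case 1: $r\leq r_0$.} Here $\Gamma\asymp d$. Take $\mu_j:=j\big(2\pi i/d+(i-1)/d^2\big)$. With $\xi:=e^{2\pi i/d}$, the nodes $\lambda_{jk}:=e^{\mu_j+\bar\mu_k}$ are
\[
\lambda_{jk}=\xi^{j-k}e^{u_{jk}/d},\qquad u_{jk}:=\frac{i(j-k)-(j+k)}{d}.
\]
They form $d$ clusters of $d$ nodes, labelled by $j-k$ modulo $d$. In each cluster the $u_{jk}$ sum to $1-d$.

Consider a point $z=\xi^le^{\zeta/d}$ with $-2\leq\Re\zeta\leq0$ and $|\Im\zeta|\leq\pi$. All nodes and all points of the unit circle have this form. Let $\lambda_{jk}$ belong to the cluster $l+h$, where $1\leq|h|\leq d/2$, and put $w:=u_{jk}-\zeta$. Since $|\Re w|\leq2$ and $|\Im w|\leq\pi+1<2\pi$, we have $|1-\xi^he^{w'/d}|\gtrsim|h|/d$ for all $w'$ on the segment from $0$ to $w$. Taylor expansion therefore gives
\[
\ln|z-\lambda_{jk}|=\frac{\Re\zeta}{d}+\ln|1-\xi^h|+\Re\Big(\frac wd\,\frac{\xi^h}{\xi^h-1}\Big)+O(h^{-2}).
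\]
The sum of $w$ over a cluster is $1-d-d\zeta$, independently of $h$. Over the non-zero residues $h$ we have $\prod_h|1-\xi^h|=d$ and $\sum_h\xi^h/(\xi^h-1)=(d-1)/2$. Hence
\begin{equation}\label{eq:far}
\prod_{j-k\,\not\equiv\,l}|z-\lambda_{jk}|=d^{\,d}e^{O(d)} .
\end{equation}

The $d$ nodes of cluster $l$ lie within distance $C/d$ of $z$. So $Q(z):=\prod_{j,k}(z-\lambda_{jk})$ is bounded by $e^{Cd}$ on the unit circle, and so are its coefficients. Within one cluster, the $u_{jk}$ lie on at most two horizontal lines at distance $1$, with spacing $2/d$ on each line. Thus the $q$-th nearest neighbor of a node within its cluster has distance $\gtrsim q/d^2$ from it. By Eq.~(\ref{eq:far}), every node $\lambda$ satisfies
\[
|Q'(\lambda)|\geq e^{-Cd}\,d^{\,d}\,(d-1)!\;d^{-2(d-1)}\geq e^{-Cd}.
\]

Dividing a polynomial by a factor $z-\lambda$ with $|\lambda|\leq1$ increases the $\ell^1$-norm of its coefficients by at most a factor equal to its degree. So the Lagrange polynomial
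\[
\sum_tp_tz^t:=\frac{Q(z)}{(z-\lambda_{jk})\,Q'(\lambda_{jk})}
\]
has degree $d^2-1$ and $\sum_t|p_t|\leq e^{Cd}$, and $a_{jk}=\sum_tp_tg_t$. If $a_{00}=0$ and $(j,k)\neq(0,0)$, we multiply it by $(\lambda_{jk}-1)/(z-1)$, which lowers the degree to $d^2-2$.
\vspace*{5pt}

\emph{Case 2: $r_0<r\leq e^{\sqrt d}$.} Put $D:=2d/\ln r$. Then $D\asymp\Gamma$, $2\sqrt d\leq D\leq d$ and $\ln m\lesssim D$. Take an odd prime $p\in[d,2d]$ and let $n_j:=2pj+(j^2\bmod p)$ for $0\leq j<d$, as in \cite{ET}. For $j\neq k$, the differences $n_j-n_k$ satisfy $d<|n_j-n_k|<2p^2$. They are pairwise distinct, because such a difference determines first $j-k$ and then $j+k$ modulo $p$. With a large absolute constant $C_1$ and $r_0\geq C_1^2$, define
\[
\varepsilon:=\frac{C_1D}{m},\qquad b_j:=\varepsilon e^{j/D},\qquad\mu_j:=\frac{2\pi i\,n_j}{8p^2}-\frac{b_j-\varepsilon}{2}.
\]
Then $b_j\leq\varepsilon\sqrt r\leq D/d^2$. The points $w_{jk}:=e^{-\varepsilon+\mu_j+\bar\mu_k}$ have modulus $e^{-(b_j+b_k)/2}$ and argument in $(-\frac\pi2,\frac\pi2)$. For two of them,
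\[
\Big|\frac{1-\overline{w'}w}{w-w'}\Big|^2=1+\frac{(1-|w|^2)(1-|w'|^2)}{|w-w'|^2}.
\]
If their arguments differ by $2\pi q/(8p^2)$ with $q\neq0$, the last fraction is $\lesssim D^2/q^2$. For two real points $w_{jj}\neq w_{kk}$, it is $\lesssim b_jb_k/(b_j-b_k)^2\leq D^2/(j-k)^2$.

Fix one of the points, $w$. Each value of $q$ occurs at most once among the non-real points $w'$. If $w$ is not real, the $d$ real points have $|q|>d$. Hence the Blaschke product $\Pi(z):=\prod_{w'\neq w}(z-w')/(1-\overline{w'}z)$ satisfies
\[
-\ln|\Pi(w)|\lesssim\sum_{q\geq1}\ln\Big(1+\frac{D^2}{q^2}\Big)+\frac{D^2}{d}\lesssim D .
\]
That is, $|\Pi(w)|\geq e^{-C_2D}$ with a constant $C_2$ that does not depend on $C_1$.

Let $w=w_{jk}$ belong to a coefficient of maximal modulus $a:=|a_{jk}|$. The Taylor coefficients $p_t$ of $\Pi$ are bounded by $1$, and $\sum_{t\geq0}p_te^{-\varepsilon t}g_t=a_{jk}\Pi(w)$. Since $|g_t|\leq d^2a$, it follows that
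\[
e^{-C_2D}a\leq m\max_{t<m}|g_t|+\frac{d^2e^{-C_1D}}{1-e^{-\varepsilon}}\,a .
\]
Here $d^2/(1-e^{-\varepsilon})\lesssim m^2\leq e^{CD}$, uniformly in $C_1\geq1$. For large $C_1$ the last term is therefore at most half the left side, and the claim follows.
\vspace*{5pt}

\emph{Case 3: $r>\max\{r_0,e^{\sqrt d}\}$.} Let $m_1:=\lfloor d^2e^{\sqrt d}\rfloor$ and $q:=\lfloor m/m_1\rfloor$. The length $m_1$ is covered by the previous cases, and $\Gamma(d,m_1)\asymp\sqrt d\asymp\Gamma(d,m)$. Take the exponents constructed for $m_1$ and divide them by $q$, so that $|\mu_j|\lesssim m_1/m\leq e^{C\Gamma}/m$. For each $h\in\{0,\ldots,q-1\}$, the subsequence $(g_{qt+h})_{t<m_1}$ is of the form treated for $m_1$, with coefficients of modulus $\asymp|a_{jk}|$. Averaging the squares of the resulting $q$ inequalities and using $qm_1\geq m/2$ gives Eq.~(\ref{eq:exponents}).
\end{proof}

\section{Finite statistics}\label{sec:statistics}

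Fix a normalized $H_0$ and regard it as an effect of a binary measurement. A \emph{protocol of horizon $m$} uses one channel $T\in\cC_d$ and $n$ copies of the unknown state. Each copy is evolved for some number $t<m$ of steps, measured with $\{H_0,\1-H_0\}$ and discarded. The time $t$ may depend on all earlier outcomes. The protocol \emph{succeeds} if, for every state, its estimate has trace-norm error at most $\frac12$ with probability at least $\frac23$. Let $n(d,m)$ be the least number of copies of a successful protocol, optimized over channels, choices of times and estimators.

\begin{corollary}\label{cor:samples}
For all $m\geq d^2-1$,
\[
\frac{e^{c\,\Gamma(d,m)}}{6\sqrt m}\ \leq\ n(d,m)\ \leq\ e^{C\,\Gamma(d,m)} .
\]
In particular:
\begin{enumerate}[(i)]
\item If $d$ is sufficiently large and $m\leq e^{c\sqrt d}$, then $\ln n(d,m)\asymp d/\ln(em/d^2)$.
\item The minimum of $m\cdot n(d,m)$ over all $m\geq d^2-1$ is $e^{\Theta(\sqrt d)}$.
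\end{enumerate}
\end{corollary}
\begin{proof}
Given $T$, take a non-zero $Y\in\cH_d^{(0)}$ with $\|\alpha(Y)\|=\sqrt m\,\|Y\|_2/\kappa(\alpha)$. After rescaling, $Y=\rho_+-\rho_-$ for two states with orthogonal supports, and $\|Y\|_2\leq2$. At every time $t<m$, their outcome probabilities differ by at most $2\sqrt m/\kappa(\alpha)$. Coupling the two experiments copy by copy shows that the distributions of the complete records have total variation distance at most $2n\sqrt m/\kappa(\alpha)$. Success requires this distance to be at least $\frac13$. So $n\geq\kappa(\alpha)/(6\sqrt m)$, and Thm.~\ref{thm:main} gives the lower bound.

For the upper bound let $m':=\min\{m,\lfloor d^2e^{\sqrt d}\rfloor\}$. Then $\ln m'$ and $\Gamma(d,m')$ are both $\lesssim\Gamma(d,m)$. Use the channel of Thm.~\ref{thm:main} for length $m'$, and spend $n/m'$ copies on each time. Each empirical mean has variance at most $m'/(4n)$. As in \cite[Thm.~6]{RW}, the least squares estimator therefore obeys
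\[
\mathbb E\,\|\hat\rho-\rho\|_1^2\leq d\;\mathbb E\,\|\hat\rho-\rho\|_2^2\leq\frac{d\,m'\kappa(\alpha)^2}{4n},
\]
and Markov's inequality gives the upper bound. Statements \emph{(i)} and \emph{(ii)} follow from the two bounds, since $\Gamma(d,m)\geq\sqrt d$ with equality up to a constant at $m=\lfloor d^2e^{\sqrt d}\rfloor$.
\end{proof}

The lower bound already applies to distinguishing two known orthogonal states, so it is not an artifact of linear inversion. For comparison, freely chosen binary measurements need only polynomially many copies in $d$; see \cite{LN}. With a single binary measurement and a repeated channel, either the evolution time or the number of copies is doubly exponential in the number of qubits.

\section{Open questions}

Thm.~\ref{thm:main} determines the exponent only up to a constant factor. Does $d^{-1}\ln\kappa$ converge for the optimal channels at $m=d^2-1$, and to which value? The stability constant weights all times equally, and for this reason Cor.~\ref{cor:samples} fixes the number of copies only for $m\leq e^{c\sqrt d}$. For longer horizons one can concentrate the measurements on a sparse set of times. Is $\ln n(d,m)\asymp d/\ln m+\ln d$ in that regime? Finally, we have optimized the Hamiltonian together with the noise and allowed all states. The optimal constants for a prescribed Hamiltonian, or under prior information as in \cite[Thm.~5]{RW}, remain to be found.

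\end{document}
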